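\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Entropy and link complements]{A short proof that orbit growth in link complements recovers topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
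Meiwes showed that a $C^{1+\alpha}$ flow without fixed points on a closed $3$-manifold has horseshoes of almost full entropy whose periodic orbits are alone in their free homotopy classes in the complement of a link of periodic orbits. We give a shorter proof of the whole statement, including the version for chords and the application to contact homology. The section is placed at a homoclinic point that most of the dynamics avoids. The first return map then has a normal form from which the link and its spanning surfaces can be read off.
\end{abstract}

\maketitle

\section{Introduction and main results}

In low dimensions, positive entropy comes from horseshoes. This was proved by Katok \cite{Ka} for surface diffeomorphisms, and versions for flows are due to Lian and Young \cite{LY} and to Lima and Sarig \cite{LS}. Meiwes \cite{Me} added a topological conclusion: after finitely many periodic orbits are deleted, homotopy distinguishes each periodic orbit of the horseshoe from every other periodic orbit of the flow.

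The proof in \cite{Me} works inside the construction of Lima and Sarig, with its Pesin charts, generalized pseudo-orbits and Markov partition. The aim of this article is a proof that needs only the existence of their coding, followed by uniformly hyperbolic arguments. The four theorems below are those of \cite{Me}. No result of that paper is used.

\subsection{Growth in the complement of a link}
Throughout, $M$ is a closed smooth $3$-manifold, $\varphi$ is the flow of a nowhere vanishing $C^{1+\alpha}$ vector field, and $h=h_{\topo}(\varphi)>0$. Periodic orbits are regarded as loops up to time shift, and multiple covers are allowed. Let $\cL$ be a link of periodic orbits. A free homotopy class in $M\setminus\cL$ is \emph{singular} if exactly one periodic orbit represents it. If $N(T)$ counts the singular classes whose orbit has period at most $T$, put
\[
H^\infty(\varphi,M\setminus\cL)=\limsup_{T\to\infty}\tfrac1T\log N(T).
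\]

\begin{mainthm}\label{thm:1}
For $0<\varepsilon<h$ there is a link $\cL$ of periodic orbits with $H^\infty(\varphi,M\setminus\cL)>h-\varepsilon$.
\end{mainthm}

Given curves $\Lambda_1,\Lambda_2\subset M\setminus\cL$, a \emph{chord} is an orbit segment from $\Lambda_1$ to $\Lambda_2$. A homotopy class of paths in $M\setminus\cL$ relative to $(\Lambda_1,\Lambda_2)$ is \emph{singular} if it contains exactly one chord. Counting singular classes by the duration of their chord defines $H^\infty(\varphi,M\setminus\cL,\Lambda_1,\Lambda_2)$ in the same way.

\begin{mainthm}\label{thm:2}
For $0<\varepsilon<h$ there are a link $\cL$ of periodic orbits and embedded loops $\Lambda_1,\Lambda_2\subset M\setminus\cL$ with $H^\infty(\varphi,M\setminus\cL,\Lambda_1,\Lambda_2)>h-\varepsilon$.
\end{mainthm}

\subsection{An application to Reeb flows}
Alves and Pirnapasov \cite{AP} bounded the entropy of a Reeb flow from below by the growth rate $\Gamma_{\cL}$ of contact homology in a link complement, and asked whether these bounds approach the entropy. The definitions are recalled in Section~\ref{sec:reeb}.

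\begin{mainthm}\label{thm:3}
Suppose that $\varphi$ is the Reeb flow of a contact form $\lambda$ that is hypertight in the complement of some link $\cL_0$ of periodic orbits. Then there are links $\cL_k$ of periodic orbits with $\Gamma_{\cL_k}(\lambda)\to h$.
\end{mainthm}

\subsection{Horseshoes}
A \emph{rectangular section} is an embedded rectangle transverse to the flow, with piecewise $C^1$ boundary. Its pairs of opposite sides are denoted by $v_\pm$ and $h_\pm$. A rectangle $D'$ \emph{crosses} a rectangle $D''$ if $v'_\pm$ miss $D''$, $h''_\pm$ miss $D'$, each $h'_\pm\cap D''$ is an arc from $v''_-$ to $v''_+$, and each $v''_\pm\cap D'$ is an arc from $h'_-$ to $h'_+$.

Let $D$ be a rectangular section with first return map $f_D$, and let $D_1,\dots,D_L\subset D$ be disjoint rectangles. Write $\hat V=\bigcup_iD_i$ and $\Sigma=\{1,\dots,L\}^{\Z}$. A compact hyperbolic set $K$ is a \emph{horseshoe over $D$} with \emph{Markov rectangles} $D_i$ if the following hold.
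\begin{enumerate}[(i)]
\item $f_D$ is defined on $\hat V$, and $f_D(D_i)$ crosses $D_j$ for all $i,j$.
\item For each $\mathfrak c\in\Sigma$ there is exactly one point $\pi(\mathfrak c)$ with $f_D^k(\pi(\mathfrak c))\in D_{c_k}$ for all $k\in\Z$.
\item The first return time $r(\mathfrak c)$ of $\pi(\mathfrak c)$ to $D$ is H\"older continuous, and $\pi_r(\mathfrak c,t)=\varphi^t(\pi(\mathfrak c))$ is a H\"older continuous bijection from the suspension $\Sigma_r$ onto $K$.
\end{enumerate}
Thus $\pi_r$ conjugates the suspension flow $\sigma_r$ to $\varphi|_K$, and $\pi_r(\mathfrak c,t)\in D$ only for $t=0$.

For a tuple $\bi=(i_0,\dots,i_{n-1})$, let $P_\bi$ be the periodic orbit in $K$ that visits $D_{i_0},\dots,D_{i_{n-1}}$ in this order. Given sequences $\mathfrak a=(a_k)_{k\le0}$ and $\mathfrak b=(b_k)_{k\ge0}$ and a tuple $\bi=(i_1,\dots,i_{n-2})$, put
\[
\mathfrak c=\cdots a_{-1}a_0\,i_1\cdots i_{n-2}\,b_0b_1\cdots,\qquad c_0=a_0,
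\]
and let $C_\bi$ be the orbit segment from $\pi(\mathfrak c)$ to its $n$-th return to $D$.

\begin{mainthm}\label{thm:4}
For $0<\varepsilon<h$ there are a horseshoe $K$ over a rectangular section $D$, with Markov rectangles $D_1,\dots,D_L$, and a link $\cL\subset M\setminus K$ of hyperbolic periodic orbits, with the following properties.
\begin{enumerate}[\rm(1)]
\item $h_{\topo}(\sigma_r)>h-\varepsilon$.
\item $\cL$ is the union of the orbits of the corners of $D,D_1,\dots,D_L$.
\item The class of $P_\bi$ in $M\setminus\cL$ is singular and determines $\bi$ up to cyclic permutation.
\item For all $\mathfrak a,\mathfrak b$ there are arcs $l_u\subset\hat V$ and $l_s\subset f_D(\hat V)$, with endpoints in $\partial\hat V$ and $\partial f_D(\hat V)$, such that every $C_\bi$ is a chord from $l_u$ to $l_s$. Its class relative to $(l_u,l_s)$ is singular and determines $\bi$.
\item There are embedded loops $\Lambda_u,\Lambda_s\subset M\setminus\cL$ with $\Lambda_u\cap\hat V=l_u$ and $\Lambda_s\cap f_D(\hat V)=l_s$ such that the class of every $C_\bi$ relative to $(\Lambda_u,\Lambda_s)$ is singular.
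\end{enumerate}
\end{mainthm}

As in the construction of \cite{Me}, the set $\cL\cap D$ consists of the corners named in (2) and the corners of the rectangles $f_D(D_i)$.

The main difficulty is to see the full shift at the \emph{first} return to $D$. We fix a homoclinic point $z$ before choosing the horseshoe. Since $z$ has finitely many codes, deleting $O(n)$ words of length $n$ leaves a subshift of large entropy that avoids $z$. Orbits that leave $z$, follow this subshift and come back then meet a small section at $z$ only once. Moreover, the place where they meet it can be prescribed. The result is Proposition~\ref{prop:normal}, which replaces Sections 2 and 3.1--3.3 of \cite{Me}. No measure of maximal entropy is needed.

Several ideas are borrowed. The topological part follows Meiwes: it uses $L+1$ pairs of pants of the kind introduced by Fried \cite{Fr}, and compares the intersections with one of them to the intersections with the others. Our normal form makes the position of these surfaces evident, and lets one family of surfaces handle periodic orbits and both ends of chords. First returns to a square at a homoclinic point appear in Moser's book \cite{Mos}. Cross maps go back to Shilnikov \cite{Sh}; see also \cite{PY}. Marker words are a standard device in symbolic dynamics; see \cite{BB} for related work on finite-to-one codings.

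\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:prelim} states the quoted results and describes return maps by cross maps. Theorems~\ref{thm:4}, \ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:construction}, and Theorem~\ref{thm:3} in Section~\ref{sec:reeb}.

\section{Preliminaries: Markov flows and branches}\label{sec:prelim}

\subsection{The coding of Lima and Sarig}
The following is \cite[Theorem 1.2 and \S5]{LS}; the listed properties are collected in \cite[Theorem 9.1]{BCL}.

\begin{thm}\label{thm:LS}
Let $\mu$ be an ergodic measure of positive entropy for $\varphi$. There are a countable Markov shift, a H\"older roof function $\rho'$ on it that is bounded away from $0$ and $\infty$, and a H\"older map from the suspension to $M$ that intertwines the flows, such that:
\begin{enumerate}[\rm(a)]
\item $\mu$ lifts to an ergodic measure of the same entropy;
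\item for each vertex $v$, the map is boundedly finite-to-one on the points whose sequence contains $v$ infinitely often in the past and in the future;
\item the pull-back of the normal bundle of $\varphi$ is a sum of two continuous invariant line bundles, and at every point one is exponentially contracted in the future and the other in the past.
\end{enumerate}
\end{thm}

We also use one half of the variational principle for Gurevich pressure \cite{Sa}; see \cite{BS,Da} for the irreducible and two-sided cases. If $\nu$ is an invariant probability measure on an irreducible countable Markov shift, $v$ is a vertex, and $\phi$ is bounded and H\"older with Birkhoff sums $\phi_n$, then
\begin{equation}\label{eq:gurevich}
\limsup_{n\to\infty}\frac1n\log\sum_{\sigma^n\xi=\xi,\ \xi_0=v}e^{\phi_n(\xi)}\ \ge\ h_\nu(\sigma)+\int\phi\,d\nu .
\end{equation}

\begin{cor}\label{cor:coding}
Let $0<h'<h$. There are a full shift $X=\cA^{\Z}$ on a finite alphabet, a H\"older roof function $\rho$, a number $d$, and a continuous, at most $d$-to-one map $\psi\colon X_\rho\to M$ that intertwines the flows, such that $\psi(X_\rho)$ is a hyperbolic set, $\psi$ sends closed orbits to orientation-preserving loops, and
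\[
\sum_{a\in\cA}e^{-h't(a)}>1,\qquad\text{where } t(a)=\max\{\rho(\xi):\xi_0=a\}.
\]
\end{cor}

\begin{proof}
We may assume that $M$ is orientable: otherwise work on the orientation cover and project. Apply Theorem~\ref{thm:LS} to an ergodic measure of entropy greater than $h'$. Its lift is the suspension of a measure $\nu$ on an irreducible component, and $h_\nu(\sigma)>h'\int\rho'\,d\nu$ by Abramov's formula. So the sums in \eqref{eq:gurevich} are unbounded for $\phi=-h'\rho'$. By H\"older continuity, $\rho'_n$ varies by at most a constant, independent of $n$, among the sequences that begin with a given loop of length $n$. Hence, for some $n$, a finite set $\cA$ of loops of length $n$ at $v$ satisfies the displayed inequality with $\rho=\rho'_n$.

The natural map from $X_\rho$ to the Markov flow is at most $n$-to-one, so (b) provides $d$. On the compact space $X_\rho$ the contractions in (c) are uniform, so the image is hyperbolic.
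\end{proof}

\subsection{Squares and branches}
Fix a sufficiently small absolute constant $\theta>0$. The words \emph{near} and \emph{nearly} refer to errors bounded by an absolute multiple of $\theta$. We use the maximum norm on $\mathbb R^2$.

A \emph{square} is a subset $Q$ of the interior of a transverse disc, together with $C^1$ coordinates $(x,y)$ that identify it with $[-3,3]^2$. Let $f$ be its first return map and $\tau$ the return time.

\begin{defn}
Let $c\in\{0,\pm1,\pm2\}$. A set $V\subset Q$ is a \emph{branch of type $c$} if $\tau$ is finite and continuous on $V$, $f|_V$ preserves orientation, and there is a $C^1$ \emph{cross map} $\Phi=(A,B)$ on $[-3,3]^2$ with $|\Phi-(c,c)|\le\theta$ and $\|d\Phi\|\le\theta$ such that
\[
(x,y)\in V\ \text{ and }\ f(x,y)=(x',y')\quad\Longleftrightarrow\quad (x,y')=\Phi(x',y).
\]
\end{defn}

So $V$ is a thin strip near the line $x=c$, and $f(V)$ is a thin strip near the line $y=c$.

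\begin{lem}\label{lem:branch}
\begin{enumerate}[\rm(a)]
\item The \emph{cross coordinates} $(x',y)$ make a branch into a square. Two branches are equal or disjoint.
\item For each itinerary $(V_k)_{k\in\Z}$ taken from a finite family of branches, exactly one point $p$ satisfies $f^k(p)\in V_k$ for all $k$. It depends H\"older continuously on the itinerary, and the orbits of these points form a hyperbolic set.
\item Write $f^k(p)=(x_k,y_k)$. The points $p$ with a given itinerary for $k<0$ form a curve parametrized by $x_0\in[-3,3]$, on which $y_0$ and $y_{-1}$ are $C^1$ functions of slope at most $\theta$. The same holds for an itinerary for $k\ge0$, with parameter $y_0$ and functions $x_0$ and $x_1$.
\item If $V$ has type $0$ and $U$ has type $c\neq0$, then $V\cap f^{-1}(U)\cap f^{-2}(V)$ is a branch of type $c$ of the square $V$, with return map $f^2$.
\end{enumerate}
\end{lem}

\begin{proof}
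(a) On $V$ the map $f$ is locally a holonomy, and it sends $(A(x',y),y)$ to $(x',B(x',y))$. Differentiating in $x'$ gives $\partial_{x'}A\neq0$, hence the coordinates. If two cross maps agree at a point, they describe the same germ of holonomy there, so they agree nearby by the implicit function theorem. Thus the set where they agree is open and closed. It is non-empty if the branches meet.

(b) The orbits with the given itinerary are the solutions of
\begin{equation}\label{eq:orbit}
(x_k,y_{k+1})=\Phi_k(x_{k+1},y_k),\qquad k\in\Z .
\end{equation}
This is the fixed point equation of a $\theta$-contraction in the supremum norm. If two itineraries agree for $|k|\le m$, iterating \eqref{eq:orbit} shows that their points are within $6\theta^m$. Tangent vectors satisfy $\max(|dx|,|dy'|)\le\theta\max(|dx'|,|dy|)$. So $df$ preserves the cone $|dy|\le|dx|$ and expands it by $1/\theta$, and $df^{-1}$ does the same to the opposite cone. This gives hyperbolicity.

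(c) Solve the equations \eqref{eq:orbit} for $k<0$ with $x_0$ as a parameter, or for $k\ge0$ with $y_0$ as a parameter. The derivative $\dot w$ of the solution satisfies $\|\dot w\|\le\theta\max(1,\|\dot w\|)$.

(d) Since $U\cap V=\emptyset$, the first return to $V$ is $f^2$. The cross coordinates of $p$ and $f^2(p)$ are $(x_1,y_0)$ and $(x_3,y_2)$, and they are related by
\[
(x_1,y_2)=\Phi_U\bigl(A_V(x_3,y_2),\,B_V(x_1,y_0)\bigr).
\]
This is a contraction in $(x_1,y_2)$. Its solution, as a function of $(x_3,y_0)$, is within $\theta$ of $(c,c)$ and has derivative at most $\theta^2$.
\end{proof}

\subsection{Branches along periodic orbits}
Let $\Delta$ be a compact hyperbolic set, $S$ a closed transverse disc, and $z\in\Delta$ an interior point of $S$. For $p\in\Delta\cap S$ close to $z$, the local weak stable and unstable manifolds of $p$ cut $S$ in $C^1$ curves $W^s(p)$ and $W^u(p)$. They depend continuously on $p$ and meet only at $p$, transversally. In a neighbourhood of $z$, two curves of the same kind are equal or disjoint.

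\begin{lem}\label{lem:periodic}
Let $z_{-2},\dots,z_2\in\Delta\cap S$ be sufficiently close to $z$. Suppose that the curves $W^s(z_c)$ are distinct and lie in the order of their indices, and likewise the curves $W^u(z_c)$. Then there are a square $Q\subset S$ and a constant $C$ with the following property. If an orientation-preserving periodic orbit in $\Delta$ has sufficiently large period $T$ and meets $S$ in a single point $p$, sufficiently close to $z_c$, then $p$ lies in a branch of $Q$ of type $c$ on which $\tau\le T+C$.
\end{lem}

\begin{proof}
In a chart at $z$, the stable curves are graphs of functions $s_{-2}<\dots<s_2$ of small slope. For small $\kappa>0$ the functions $\tilde s_c=s_c-\kappa c$ are still increasing in $c$. Interpolate them, by convex combinations of consecutive ones, to a family $\tilde s_x$ that is smooth and non-decreasing in $x$ and constant for $|x|\ge2$. The graphs of $\tilde s_x+\kappa x$, $|x|\le3$, form a $C^1$ foliation tangent to the stable cones. Treat the unstable curves in the same way, and use the two foliations as coordinate lines. We obtain a square $Q$, much smaller than $S$, in which $W^s(z_c)$ is the line $x=c$ and $W^u(z_c)$ is the line $y=c$.

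Divide the periodic orbit into $n$ steps of duration bounded above and below. At the division points place transverse discs of a fixed small radius, the first and the last in $S$. Let $g$ be the holonomy through these discs, and let $V$ be the set of points of $Q$ that $g$ takes into $Q$. Every horizontal line of $Q$ lies in the unstable cones and crosses $W^s(p)$ at a definite distance from its ends. The graph transform estimates \cite[\S6.2]{KH}, which are uniform over the orbits of $\Delta$, therefore give the following.
\begin{itemize}
\item $V$ meets each horizontal line in an arc, and $g$ maps this arc onto a curve across $Q$. Uniformly as $T\to\infty$, the expansion along the arc tends to infinity and the $C^1$ distance from its image to $W^u(p)\cap Q$ tends to zero. The symmetric statement holds for $g^{-1}$, vertical lines and $W^s(p)$.
\item The orbit of a point of $V$ meets the $k$-th disc at distance $O\bigl((\vartheta^k+\vartheta^{n-k})\diam Q\bigr)$ from the periodic orbit, where $\vartheta<1$ is fixed.
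\end{itemize}
By the first statement, each value of $(x',y)$ determines exactly one point of $V$, as a transverse intersection. So $g$ has a $C^1$ cross map $(A,B)$. As $T\to\infty$ and $p\to z_c$, closeness to $W^u(p)$ gives $B\to c$ and $\partial_{x'}B\to0$, closeness to $W^s(p)$ gives $A\to c$ and $\partial_yA\to0$, and expansion gives $\partial_{x'}A\to0$ and $\partial_yB\to0$.

By the second statement, the transit time of $g$ is at most $T+C$. Also, if the orbit of a point of $V$ met $Q$ at an intermediate time, the periodic orbit would pass within $O(\diam Q)$ of $z$ at about that time, and would cross $S$ again. Hence $g=f$ on $V$. Finally, $g$ preserves orientation at $p$, and therefore on the connected set $V$.
\end{proof}

\section{Construction of the horseshoes}\label{sec:construction}

\subsection{A normal form for the first return}

\begin{prop}\label{prop:normal}
Let $0<h'<h$. There is a square $Q$ with branches $U_c$ of type $c$ for $c=\pm1,\pm2$, and with disjoint branches $V_1,\dots,V_L$ of type $0$, such that
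\begin{equation}\label{eq:weight}
\sum_{i=1}^Le^{-h'\tau_i}>1,\qquad\text{where }\tau_i=\max_{V_i}\tau .
\end{equation}
\end{prop}

\begin{proof}
Take $X$, $\rho$, $\psi$, $d$ and $t$ from Corollary~\ref{cor:coding}, and extend $t$ additively to words. The alphabet has at least two letters; call two of them $0$ and $1$. Put
\[
\zeta=0^\infty.\,1\,0^\infty,\qquad z=\psi(\zeta,0),
\]
where the dot precedes position $0$. The point $z$ is not periodic, since otherwise its fibre would be infinite.

\smallskip
\noindent\emph{Step 1: a large subshift that avoids $z$.}
For each of the at most $d$ points of $\psi^{-1}(z)$, the underlying sequence is not constantly $0$; select a position where it has another letter. Delete from $\cA^n$ every word that occurs in one of these sequences so as to cover the selected position. At most $dn$ words are deleted. For large $n$, the remaining set $\cW$ therefore satisfies
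\begin{equation}\label{eq:W}
\sum_{w\in\cW}e^{-h't(w)}\ \ge\ \Bigl(\sum_{a\in\cA}e^{-h't(a)}\Bigr)^n-dn\ >\ 1 .
\end{equation}
Call the words of $\cW$ and the single letter $0$ \emph{blocks}. The sequences that can be cut into blocks form a closed invariant set $Y\subset X$. No block can cover a selected position, so $z\notin\psi(Y_\rho)$. The orbit of $z$ approaches $\psi(Y_\rho)$ in both time directions. Hence a small closed transverse disc $S$ around $z$ misses $\psi(Y_\rho)$ and meets the orbit of $z$ only at $z$.

For $\xi$ close to $\zeta$, let $p(\xi)$ be the point of $S$ obtained by flowing $\psi(\xi,0)$ for a short time. The map $p$ is continuous and at most $d$-to-one.

\smallskip
\noindent\emph{Step 2: periodic orbits that meet $S$ once.}
Let $\omega=1\,0^Nu\,0^N$, where $u$ is any concatenation of blocks. Let $\overline\omega$ be its periodic extension, and $\gamma_\omega$ the loop in $M$ coded by one copy of $\omega$. We claim that for large $N$, independently of $u$, the loop $\gamma_\omega$ meets $S$ exactly once, at $p(\overline\omega)$.

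Take any sequence of such words with $N\to\infty$, and any convergent sequence of points $(\sigma^k\overline\omega,t)\in\psi^{-1}(S)$ with $|k|\le|\omega|/2$. If $k$ were unbounded, the limit would lie in $Y_\rho$, which is impossible. So $k$ is bounded and the limit lies on the orbit of $(\zeta,0)$. By the choice of $S$ it equals $(\zeta,0)$. Thus, for large $N$, all intersections occur close to $z$ and close to time $0$. By transversality there is exactly one.

\smallskip
\noindent\emph{Step 3: prescribing the position.}
By \eqref{eq:W} there is a word $w_*\neq0^n$ in $\cW$. For large $k,l\ge N$ put
\[
\zeta_{k,l}=0^\infty w_*\,0^l.\,1\,0^kw_*\,0^\infty .
\]
As $\rho$ is H\"older, nearby sequences with the same future have forward orbits that stay close. So $W^s(p(\zeta_{k,l}))$ depends only on $k$, and likewise $W^u(p(\zeta_{k,l}))$ depends only on $l$. These two curves determine $p(\zeta_{k,l})$, and $p$ is finite-to-one. Hence infinitely many distinct stable curves and infinitely many distinct unstable curves occur. Pick five of each kind and number them in order, with parameters $k_{-2},\dots,k_2$ and $l_{-2},\dots,l_2$. Lemma~\ref{lem:periodic}, applied to $z_c=p(\zeta_{k_c,l_c})$, provides $Q$.

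Now consider the words
\[
\omega=1\,0^{k_c}w_*\,0^m\,u\,0^m\,w_*\,0^{l_c},
\]
where $u$ is a concatenation of blocks. They are of the form treated in Step 2. As $m\to\infty$, the period of $\gamma_\omega$ tends to infinity and $p(\overline\omega)\to z_c$, uniformly in $u$. Fix $m$ large. Then each $p(\overline\omega)$ is the fixed point of a branch of type $c$ with $\tau\le t(\omega)+C=t(u)+C'$, where $C'$ does not depend on $u$.

\smallskip
\noindent\emph{Step 4: counting.}
For $c\ne0$, take $u$ empty to get $U_c$. For $c=0$, let $u$ range over $\cW^j$, and let $V_1,\dots,V_L$ be the distinct branches obtained. They are disjoint by Lemma~\ref{lem:branch}(a). A branch has only one fixed point, so it arises from at most $d$ words $u$. Therefore
\[
\sum_{i=1}^Le^{-h'\tau_i}\ \ge\ \frac{e^{-h'C'}}{d}\Bigl(\sum_{w\in\cW}e^{-h't(w)}\Bigr)^j ,
\]
and by \eqref{eq:W} this exceeds $1$ for large $j$.
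\end{proof}

\subsection{Fried surfaces and Markov rectangles}\label{sec:fried}
Let $R$ be a square with branches of types $-c$ and $c$, where $c\in\{1,2\}$. Let $g_-$ and $g_+$ be the return maps on these branches. By Lemma~\ref{lem:branch}(b) there are fixed points $e_\pm$ of $g_\pm$, near $\pm(c,c)$. There is also a $2$-cycle
\[
g_-(e_{-+})=e_{+-},\qquad g_+(e_{+-})=e_{-+},
\]
with $e_{-+}$ near $(-c,c)$ and $e_{+-}$ near $(c,-c)$.

\begin{lem}\label{lem:fried}
There is a rectangle $D\subset R$ with these four corners such that the following hold.
\begin{enumerate}[\rm(a)]
\item Its sides $v_\pm$ and $h_\pm$ are $C^1$-near the sides $x=\pm c$ and $y=\pm c$ of $[-c,c]^2$, and $g_\pm(v_\pm)=h_\pm$.
\item Let $E_\pm$ be the \emph{strip} swept out by flowing $v_\pm$ to $h_\pm$, and let $F=D\cup E_-\cup E_+$. Off the orbits of the corners, $F$ is a locally flat two-sided surface. It can be co-oriented so that the flow crosses $D$ positively. The positive side of $E_\pm$ is then the one that starts inside $D$ along $v_\pm$, and this side ends outside $D$ along $h_\pm$.
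\end{enumerate}
Given any orbit that contains no corner, $D$ can be chosen so that this orbit misses $E_\pm$.
\end{lem}

\begin{proof}
In the cross coordinates $(x',y)$ of $g_-$, the points $e_-$ and $e_{-+}$ are near $(-c,-c)$ and $(c,c)$. Join them by an arc $v_-$ that is $C^1$-near the straight segment in these coordinates. Along it, $x'$ and $y$ change at nearly the same rate. So $v_-=\{(A(x',y),y)\}$ is $C^1$-near the left side of $[-c,c]^2$, and $h_-=g_-(v_-)=\{(x',B(x',y))\}$ is $C^1$-near the bottom side. Joining $e_+$ to $e_{+-}$ in the cross coordinates of $g_+$ gives $v_+$ and $h_+$ in the same way. The four arcs bound a rectangle satisfying (a). There are uncountably many choices of $v_\pm$ with disjoint interiors, while an orbit meets $R$ in a countable set. This proves the last assertion.

Since $g_\pm$ are first return maps, the strips are embedded and disjoint off the orbits of the corners, and they meet $R$ only in $\partial D$. The map $g_\pm$ sends $v_\pm$ to $h_\pm$ and fixes their common corner, so it reverses the boundary orientation. It preserves the orientation of $R$. Hence it sends the inner side of $v_\pm$ to the outer side of $h_\pm$. In flow box coordinates along $E_\pm$, the set $F$ is therefore the completed graph of a step function: it lies at time $0$ on the inner side of $v_\pm$, and at the return time on the outer side. Co-orient these graphs upwards. This proves (b).
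\end{proof}

From now on $h'=h-\varepsilon$, and $Q$ is the square of Proposition~\ref{prop:normal}. We apply Lemma~\ref{lem:fried} $L+1$ times.
\begin{itemize}
\item The square $Q$ with its branches $U_{\pm2}$ gives $D=D_0$ and $F_0$.
\item For $1\le i\le L$, the square $V_i$ with its branches $V_i\cap f^{-1}(U_{\pm1})\cap f^{-2}(V_i)$ from Lemma~\ref{lem:branch}(d) gives $D_i$ and $F_i$.
\end{itemize}
Denote the sides of $D_i$ by $v^i_\pm$ and $h^i_\pm$. Let $\cL$ be the union of the orbits of all corners. It does not depend on the choice of the sides, and its components are hyperbolic by Lemma~\ref{lem:branch}(b). Everything in this subsection and the next holds for any choice of sides allowed by Lemma~\ref{lem:fried}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw (-3,-3) rectangle (3,3);
\node at (2.65,2.65) {$Q$};
\draw[thick] (-2,-2) rectangle (2,2);
\node at (1.65,1.65) {$D$};
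\draw[fill=gray!25] (-0.1,-1) rectangle (0.1,1);
\draw[fill=gray!25] (-1,-0.1) rectangle (1,0.1);
\node at (0,1.3) {$D_j$};
\node at (0.95,-0.45) {$f(D_i)$};
\draw[dashed] (-1.5,0) rectangle (1.5,0.5);
\node at (-1.3,0.8) {$\lambda_u$};
\end{tikzpicture}
\caption{The rectangles, and the loop $\lambda_u$ used for chords.}\label{fig}
\end{figure}

In the cross coordinates of $V_i$, the rectangle $D_i$ is near $[-1,1]^2$. Applying the maps $(x',y)\mapsto(A,y)$ and $(x',y)\mapsto(x',B)$ gives the picture in Figure~\ref{fig}:
\begin{itemize}
\item $D_i$ is near $\{0\}\times[-1,1]$, its sides $v^i_\pm$ are nearly vertical graphs, and $h^i_\pm$ lies near the point $(0,\pm1)$;
\item $f(D_i)$ is near $[-1,1]\times\{0\}$, its sides $f(h^i_\pm)$ are nearly horizontal graphs, and $f(v^i_\pm)$ lies near the point $(\pm1,0)$.
\end{itemize}
So $D_i$ and $f(D_i)$ lie in the interior of $D$, and $f_D=f$ on $\hat V$. Each long side of $f(D_i)$ meets each long side of $D_j$ exactly once, transversally, so $f(D_i)$ crosses $D_j$.

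For $\mathfrak c\in\Sigma$, let $\pi(\mathfrak c)$ be the point with itinerary $(V_{c_k})$. Its cross coordinates are near $(0,0)$, so it lies in the interior of $D_{c_0}$. Together with Lemma~\ref{lem:branch}(b), and since $\tau$ is $C^1$ on each branch, this shows that the orbits of these points form a horseshoe $K$ over $D$. It misses $\cL$ and all the strips.

Finally, $F_1,\dots,F_L$ are pairwise disjoint. Indeed, each point of $F_i$ lies in $Q$ or flows back to $Q$ inside $F_i$, and the sets
\[
F_i\cap Q=D_i\cup f(v^i_-)\cup f(v^i_+)
\]
are pairwise disjoint, because $f(v^i_\pm)\subset f(V_i)\cap U_{\pm1}$.

\subsection{Words of orbit segments}
Fix $\delta>0$ such that all return times to $Q$ exceed $2\delta$. The surfaces $\varphi^\delta(F_i)\setminus\cL$, $1\le i\le L$, are disjoint, two-sided and properly embedded in $M\setminus\cL$. Disjoint collars of them define a map from $M\setminus\cL$ to a wedge of $L$ circles. So a path $\eta$ with endpoints off these surfaces has a word $\bw(\eta)$ in the free group on $\Omega_1,\dots,\Omega_L$, read by recording $\Omega_i^{\pm1}$ at each signed crossing of $\varphi^\delta(F_i)$. The word is invariant under homotopies with fixed endpoints, and for loops its conjugacy class is invariant under free homotopies. In the same way, $\varphi^\delta(F_0)$ defines an intersection number $\bn(\eta)\in\Z$.

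\begin{lem}\label{lem:count}
Let $\eta\colon[0,T]\to M\setminus\cL$ be a segment, with both ends in $D$, of an orbit that misses all strips. Then $\bw(\eta)=\Omega_{j_0}\cdots\Omega_{j_{m-1}}$ is a positive word, and $m\le\bn(\eta)$. If $m=\bn(\eta)$, then $f^k(\eta(0))\in D_{j_k}$ for $0\le k<m$, and $\eta$ ends at its $m$-th return to $Q$.
\end{lem}

\begin{proof}
All crossings are positive. The number $\bn(\eta)$ counts the visits of $\eta$ to $D$ during $[0,T)$, and $\bw(\eta)$ lists its visits to the rectangles $D_i\subset D$. So $m\le\bn(\eta)$, and equality means that every visit to $D$ is a visit to some $D_i$. Since $f(D_i)\subset D$, these visits are then consecutive returns to $Q$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:4}, \ref{thm:1} and \ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Fix one choice of sides. We have constructed $D$, $D_i$, $K$ and $\cL$, and (2) holds by definition.

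\smallskip
\noindent\emph{Property} (1). Let $Z>1$ be the sum in \eqref{eq:weight}. The Bernoulli measure $\nu$ with weights $q_i=e^{-h'\tau_i}/Z$ has entropy $h'\sum_iq_i\tau_i+\log Z>h'\int r\,d\nu$. By Abramov's formula, $h_{\topo}(\sigma_r)>h'$.

\smallskip
\noindent\emph{Property} (3). We have $\bw(P_\bi)=\Omega_{i_0}\cdots\Omega_{i_{n-1}}$ and $\bn(P_\bi)=n$. Conjugate positive words are cyclic permutations of each other, so the class of $P_\bi$ determines $\bi$ cyclically.

Let $\eta$ be a periodic orbit in this class. Neither $\cL$ nor $K$ depends on the sides, so for this argument we may choose them so that $\eta$ misses the strips. As $\bn(\eta)=n\ge1$, we can start $\eta$ in $D$. The positive word $\bw(\eta)$ is a cyclic permutation of $\bw(P_\bi)$, so it has length $\bn(\eta)$. By Lemma~\ref{lem:count}, $\eta$ has the itinerary of $P_\bi$, up to a shift, and closes after $n$ returns. Hence $\eta=P_\bi$.

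\smallskip
\noindent\emph{Properties} (4) \emph{and} (5). Let $W^u\subset Q$ be the set of points with itinerary $(V_{a_k})$ for $k<0$. Let $W^s\subset Q$ be the set of points with itinerary $(V_{b_{k+1}})$ for $k\ge0$. By Lemma~\ref{lem:branch}(c), these are graphs $C^1$-near the lines $y=0$ and $x=0$. They miss $\cL$, whose itineraries contain branches $U_c$ in both the past and the future. Put
\[
l_u=W^u\cap D_{a_0},\qquad l_s=W^s\cap f(D_{b_0}).
\]
These are arcs joining the long sides of the two rectangles, and $C_\bi$ is a chord from $l_u$ to $l_s$.

Close up $W^u\cap\{|x|\le\frac32\}$ to a loop $\lambda_u$, using two vertical segments and a segment of the line $y=\frac12$. Close up $W^s\cap\{|y|\le\frac32\}$ to a loop $\lambda_s$, using two horizontal segments and a segment of the line $x=\frac12$. Both loops lie in $D\setminus\cL$, and neither depends on the sides.

\smallskip
\noindent\underline{Claim:} $C_\bi$ is the only chord in its class relative to $(\lambda_u,\lambda_s)$.

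Let $\eta$ be a chord in this class, from $p$ to $q$, and choose the sides so that its orbit misses the strips. With fixed endpoints, $\eta$ is homotopic to $\mu_u\cdot C_\bi\cdot\mu_s$ for some paths $\mu_u$ in $\lambda_u$ and $\mu_s$ in $\lambda_s$.

The surface $\varphi^\delta(F_0)$ meets $Q$ only in $h^0_\pm$, which both loops miss. Hence $\bn(\eta)=\bn(C_\bi)=n$. For $i\ge1$, the surface $\varphi^\delta(F_i)$ meets $Q$ in the four short arcs $f(v^i_\pm)$ and $h^i_\pm$. By Lemma~\ref{lem:fried}(b), a path in $Q$ crosses it positively when it enters $f(D_i)$ through $f(v^i_\pm)$, and when it leaves $D_i$ through $h^i_\pm$.

Now $W^u\subset f(V_{a_{-1}})$ and $W^s\subset V_{b_1}$. Apply Lemma~\ref{lem:branch}(c) in the cross coordinates of these two branches. It shows that $\lambda_u$ meets the short arcs in just two points, transversally, and that these are the ends of the arc $\lambda_u\cap f(D_{a_{-1}})\subset W^u$. Likewise, $\lambda_s$ meets them only at the ends of the arc $\lambda_s\cap D_{b_1}\subset W^s$. The chord $C_\bi$ starts in the first of these arcs and ends in the second. Therefore
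\[
\bw(\eta)=\Omega_{a_{-1}}^{\,e}\;\Omega_{c_0}\cdots\Omega_{c_{n-1}}\;\Omega_{b_1}^{\,e'},
\]
where $e=0$ if $p$ lies in the first arc and $e=1$ otherwise, and $e'=0$ if $q$ lies in the second arc and $e'=1$ otherwise.

Lemma~\ref{lem:count} gives $n+e+e'\le\bn(\eta)=n$. So $e=e'=0$, which means $p\in W^u$ and $q\in W^s$, and we are in the equality case of that lemma. Thus $p$ has itinerary $\mathfrak c$, and $\eta$ ends at its $n$-th return. Hence $\eta=C_\bi$, which proves the claim.

\smallskip
Return to the fixed sides. Since $l_u\subset\lambda_u$ and $l_s\subset\lambda_s$, the claim shows that the class of $C_\bi$ relative to $(l_u,l_s)$ is singular. Different tuples give different chords, hence different classes. This proves (4).

Choose continuous functions $t_u\colon\lambda_u\to[0,\delta]$ and $t_s\colon\lambda_s\to[0,\delta]$ that vanish exactly on $l_u$ and $l_s$. Put
\[
\Lambda_u=\{\varphi^{-t_u(p)}(p):p\in\lambda_u\},\qquad \Lambda_s=\{\varphi^{t_s(q)}(q):q\in\lambda_s\}.
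\]
These are embedded loops in $M\setminus\cL$ that meet $Q$ exactly in $l_u$ and $l_s$. Since return times exceed $2\delta$, each chord from $\Lambda_u$ to $\Lambda_s$ is the extension of a unique chord, possibly constant, from $\lambda_u$ to $\lambda_s$. Sliding endpoints along the flow identifies the relative homotopy classes. So the claim gives (5).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
By \eqref{eq:weight} there is $s>h'$ with $\sum_ie^{-s\tau_i}>1$. For a tuple $\bi$, let $\tau(\bi)$ be the sum of the $\tau_i$ over its entries. Then $\sum_\bi e^{-s\tau(\bi)}=\infty$. So the number $W(T)$ of tuples with $\tau(\bi)\le T$ satisfies
\begin{equation}\label{eq:growth}
\limsup_{T\to\infty}\tfrac1T\log W(T)\ge s>h-\varepsilon .
\end{equation}
Such a tuple has $O(T)$ cyclic permutations, and $P_\bi$ has period at most $T$. So Theorem~\ref{thm:1} follows from (3). The chord $C_\bi$ has duration at most $T+2\max_i\tau_i$. By (5), these chords lie in singular, and hence distinct, classes. This gives Theorem~\ref{thm:2}.
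\end{proof}

\section{Contact homology in the complement of the link}\label{sec:reeb}

We recall the notions from \cite{AP,Mom}. A contact form $\lambda$ is \emph{hypertight in the complement} of a link $\cL'$ of closed Reeb orbits if the interior of every disc bounded by a closed Reeb orbit meets $\cL'$. A free homotopy class in $M\setminus\cL'$ satisfies the \emph{proper link class condition} if all its Reeb orbits are non-degenerate and simply covered, and no homotopy with interior in $M\setminus\cL'$ joins it to a multiple of a component of $\cL'$.

For such a class, Momin \cite{Mom} defines a cylindrical contact homology whose chain complex is generated by the Reeb orbits in the class. It is non-zero if there is exactly one orbit. The number $\Gamma_{\cL'}(\lambda)$ is the upper exponential growth rate, in $T$, of the number of such classes that have non-zero homology and only orbits of period at most $T$. By \cite[Theorem 1.5]{AP}, $\Gamma_{\cL'}(\lambda)\le h$.

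\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\cL$ be the link constructed above for a given $\varepsilon$, and put $\cL'=\cL\cup\cL_0$. The form $\lambda$ is hypertight in the complement of $\cL'$. Call a tuple \emph{primitive} if it is not a repetition of a shorter one. At most $O(T)\,W(T/2)$ tuples with $\tau(\bi)\le T$ are not primitive, so \eqref{eq:growth} also holds for primitive tuples. Discard the finitely many of them for which $P_\bi\subset\cL_0$. The remaining orbits $P_\bi$ are hyperbolic and simply covered. Their classes in $M\setminus\cL'$ are singular and determine $\bi$ cyclically.

If $P_\bi$ is homotopic to a multiple of a component of $\cL'$, it is homotopic in $M\setminus\cL'$ into the boundary torus of a tubular neighbourhood of that component. Under $\bw$, the fundamental group of this torus maps to an abelian, hence cyclic, subgroup of the free group. Up to conjugacy, a cyclic subgroup contains at most one positive word that is not a proper power. So all but finitely many of our classes satisfy the proper link class condition. Therefore $h-\varepsilon<\Gamma_{\cL'}(\lambda)\le h$, and it remains to let $\varepsilon\to0$.
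\end{proof}

\end{document}
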